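# Emissivity-independent tests of rotating Ellis wormholes with the iron line

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhou et al. computed numerically the iron line of rotating Ellis wormholes for one emissivity profile. Their simulated spectra could be told apart from those of Kerr black holes only for throat velocities $v_e>0.9$. Here we obtain three analytic results that hold for all $0<v_e<1$ and need no emissivity law. First, the mean line energy of an orbiting spot is higher than around any Kerr black hole with the same mass and orbital period, at every radius and viewing angle. Second, the low energy end of the line lies between two explicit functions of $v_e$. If the 3 keV tail of MCG–6-30-15 is disk line emission, this excludes $v_e\le0.47$ for that source. Third, the face-on line diverges at $6.4\sqrt{1-v_e^2}$ keV, while the line from the direct image of a Kerr disk does not.

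## I. INTRODUCTION

A traversable wormhole (WH) joins two asymptotic regions without a horizon. The standard example, due to Ellis and Bronnikov, is supported by a phantom scalar field [1]. Rotating Ellis WHs (REWHs) were constructed numerically by Kleihaus and Kunz [2] and studied further in Refs. [3,4]. With $G_{\rm N}=c=1$, their line element is

$$ds^2=-f\,dt^2+\frac{\nu}{f}(d\eta^2+h\,d\theta^2)+\frac{\rho^2}{f}(d\phi-\omega\,dt)^2,\tag{1}$$

where $h=\eta^2+\eta_0^2$, $\rho=\sqrt h\sin\theta$, and $-\infty<\eta<\infty$. The field equations imply [3]

$$\nabla^2\ln f=\frac{\rho^2}{f^2}|\nabla\omega|^2,\qquad \nabla\cdot\Big(\frac{\rho^2}{f^2}\nabla\omega\Big)=0.\tag{2}$$

Here $\nabla$ is the flat operator for cylindrical coordinates $\rho$ and $z=\eta\cos\theta$.

By a REWH we mean any smooth solution with the symmetries and asymptotics of Ref. [2]. The metric is symmetric about the equatorial plane, $f$ and $\nu$ are positive and even in $\eta$, and $\omega-\omega_0$ is odd for a constant $\omega_0>0$. As $\eta\to+\infty$,

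$$f=1-2M/\eta+O(\eta^{-2}),\qquad \nu=1+O(\eta^{-2}),\qquad \omega=O(\eta^{-3}),$$

with the corresponding decay of the derivatives. The throat velocity is $v_e=R\omega_0$, where $R$ is the equatorial radius of the throat.

Zhou et al. [5] asked whether the iron line can distinguish these objects from Kerr black holes (BHs). Our aim is to answer this question for the whole family without assuming how the disk is illuminated.

Section II describes earlier work and the disk model. Section III treats the motion of gas and photons. Section IV derives the three tests and applies one of them to published data. Section V contains our conclusions.

## II. ASTROPHYSICAL WORMHOLES

Bambi found a prominent peak in the iron line of phenomenological WH metrics [6]. Zhou et al. found it in fast-rotating REWHs, using the emissivity $(1+\eta/\eta_0)^{-3}$ [5]. Kerr models fitted their simulated Suzaku spectra well for $v_e\le0.84$, so only $v_e>0.9$ was excluded. That exclusion is tied to the chosen emissivity, which concentrates at the throat because $\eta_0/M\to0$ as $v_e\to1$.

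Later reflection models have used other WH metrics [7,8]. In Ref. [7], WH and Kerr models fitted MCG–6-30-15 equally well. Orbits in REWH spacetimes have been studied numerically in Refs. [9,10]. We know of no earlier emissivity-independent iron line constraint on REWHs.

As in Ref. [5], the gas follows corotating equatorial circular geodesics from the throat $\eta=0$ to a finite outer radius. These orbits have been found numerically to be stable [2,9]. The gas emits isotropically at $E_{K\alpha}=6.4$ keV. We only require the emissivity to be continuous, and positive at the throat. The observer is at $\eta\to+\infty$, with viewing angle $0\le i<\pi/2$.

Let $\Omega$ be the angular velocity of the gas and $\gamma=1/u^t$. A photon whose ratio of axial angular momentum to energy is $b$ has redshift factor

$$g=\frac{E_{\rm obs}}{E_{K\alpha}}=\frac{\gamma}{1-\Omega b}.\tag{3}$$

## III. CALCULATIONS

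### A. Metric in the equatorial plane

We choose the unit of length so that $2\omega_0=1$, and write

$$v_e=\sin(\chi/2),\qquad C=\cos\chi,\qquad \gamma_0=\sqrt{1-v_e^2},\qquad 0<\chi<\pi.$$

Then $\eta_0=\sin\chi$, and in the equatorial plane

$$g_{tt}=-F,\qquad g_{t\phi}=F-1,\qquad g_{\phi\phi}=2-F-G,\tag{4}$$

$$F=(C+\eta)e^{-s},\qquad G=(C-\eta)e^{s},\qquad s=\frac2\pi\int_{\eta_0}^\infty\frac{\beta\arctan(\eta/\beta)}{\beta^2+C^2}\,d\beta.\tag{5}$$

In particular, $G(\eta)=F(-\eta)$ and $FG=1-\rho^2$.

We use these formulas as a tool. They exist because the WH symmetry imposes a Neumann condition in the frame rotating with the throat, a problem that Lenells and Pei solved with theta functions [11]. The Appendix derives Eqs. (4) and (5) directly for all $v_e$. As a check, the zero of $F$ reproduces the ergosurface relation $\arctan(\eta/\eta_0)=\arccos(2\omega_0\eta_0)$, observed numerically in Ref. [2].

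Define $j(\eta)=(2/\pi)\,\eta\,\mathrm{arccot}(\eta/\eta_0)$, with arccot in $(0,\pi)$. Since $j''=-4\eta_0^3/(\pi\rho^4)$ and $j'(+\infty)=0$, this function is increasing and concave. Evaluating $s'$ by partial fractions gives

$$F'=e^{-s}A(\eta),\qquad A(\eta)=\frac{j(\eta)-j(C)}{\eta-C},\tag{6}$$

where $A$ is positive and decreasing.

An integration by parts in Eq. (5) gives $s=\ln\eta+o(1)$ at large $\eta$. Thus $F$ increases to 1, and the mass is

$$M=\frac{j(\infty)-j(C)}2=\frac{\sin\chi-\chi\cos\chi}{\pi}=\frac8\pi\int_0^{v_e}v\arcsin v\,dv.\tag{7}$$

The last expression shows that $M/v_e^3$ increases from $8/(3\pi)$ to 1.

For $\eta>\max(0,-C)$ we also have

$$\ln F=-\frac2\pi\int_0^\chi\frac{\psi\sin\psi\,d\psi}{\sqrt{\rho^2-\sin^2\psi}}.\tag{8}$$

Indeed, both sides vanish at infinity and have derivative $[j(\eta)-j(C)]/(\eta^2-C^2)$.

### B. Motion of the gas

Put $\Omega=1/(1+w)$ and $\xi=\partial_t+\Omega\,\partial_\phi$. Equation (4) gives

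$$-\xi^\mu\xi_\mu=1-\Omega^2\big[(1-F)w^2+1-G\big].$$

Circular geodesics lie at the stationary points of this expression at fixed $w$. The corotating ones therefore have

$$w(\eta)=\sqrt{-G'/F'}=e^s\sqrt{A(-\eta)/A(\eta)}.\tag{9}$$

We have $w'>0$, $w(0)=1$, $w(\infty)=\infty$, and $w(-\eta)=1/w(\eta)$. The last identity implies that $\gamma$ is even in $\eta$.

The derivative of the square bracket is $F'[w(\eta)^2-w^2]$, so the orbit is its global minimum:

$$\gamma^2=1-\Omega^2U,\qquad U(w,M)=\min_\eta\big[(1-F)w^2+1-G\big].\tag{10}$$

We now show that

$$\gamma(0)=\gamma_0,\qquad \gamma(\eta)>\gamma_0\quad\text{for }\eta>0.\tag{11}$$

The equality follows from $F(0)=G(0)=C$. If $\eta>0$, then $0<\Omega<1/2$, so $\omega=\Omega$ at some equatorial point $\eta_1>0$. Equation (10) gives $\gamma^2\ge f(\eta_1)$. It is thus enough to prove $f>\gamma_0^2$ for $\eta>0$, that is,

$$g_{\phi\phi}=2(1-C\cosh s+\eta\sinh s)<\frac{2\rho^2}{1+C}.\tag{12}$$

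Equality would hold if $s$ were replaced by $s_0=2\,\mathrm{artanh}[\eta/(1+C+\rho)]$. The derivative of the left side with respect to $s$ is $2\cosh s\,(\eta-C\tanh s)$. It is positive at $s=0$ and equals $2\eta\rho/(1+C)$ at $s_0$, so it is positive in between.

Finally, substitute $\beta^2=\eta_0^2+\tau^2$ in $s'$ and use $\tau\beta<\tau^2+\eta_0^2/2$:

$$s'=\frac2\pi\int_0^\infty\frac{\tau\sqrt{\eta_0^2+\tau^2}\,d\tau}{(1+\tau^2)(\rho^2+\tau^2)}<\frac{\rho+\eta_0^2/2}{\rho(1+\rho)}<\frac{\rho+1-C}{\rho(1+\rho)}=s_0'.$$

Hence $0<s<s_0$, which proves Eqs. (12) and (11). In particular, all these orbits are timelike.

### C. Photons with zero angular momentum

We will need the following fact. *Every ring of the disk sends a photon with $b=0$ to every observer, along a ray that leaves the equatorial plane transversally and never returns to it.*

Such photons follow geodesics of the complete Riemannian metric $(\nu/f^2)(d\eta^2+h\,d\theta^2)$, with $\theta$ continued across the axis. Join $(\eta_e,\pi/2)$ to $(\eta_n,i)$ by a shortest geodesic. It cannot meet the equator again, since reflecting its first part would give a shortest curve with a corner. It cannot enter the far region $\eta\to-\infty$ either, because the circles $\eta={\rm const}$ are strictly convex there and it could not return.

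Along these geodesics, $\eta$ is comparable to the arc length at large distances. The derivative of $p_\theta$ is $O(\eta^{-2})$. Hence $p_\theta$ is bounded and $|\theta-i|=O(1/\eta)$, uniformly in $\eta_n$ and for bounded $\eta_e$.

As $\eta_n\to\infty$, a subsequence converges to a ray with direction $i$ and finite impact parameter. This ray stays in the closed northern half. It is nowhere tangent to the equator, since it would then lie in it. This proves the claim.

## IV. DISCUSSION

### A. Lines from orbiting spots

Lines from orbiting spots have been proposed as probes of BH spin [12]. Follow one image of a spot through a full period $2\pi/\Omega$. Since $g=d\tau/dt_{\rm obs}$, where $\tau$ is the proper time of the spot, the time average of its line energy is

$$\langle E_{\rm obs}\rangle=\gamma E_{K\alpha}.$$

This average is not weighted by flux. It depends neither on $i$ nor on light bending, and it measures Detweiler's redshift invariant [13]. Define

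$$\Gamma(x)=1-x^2-3x^{2/3}(1-x)^{4/3}.$$

Our first result is the following. *Every timelike circular equatorial geodesic outside a Kerr BH, and every orbit of a REWH disk, satisfy respectively*

$$\boxed{\ \gamma^2_{\rm Kerr}\le\Gamma(M\Omega),\qquad \gamma^2_{\rm REWH}>\Gamma(M\Omega).\ }\tag{13}$$

For Kerr, take $\Omega>0$ and let the spin parameter $a$ have either sign. The standard formulas [14] give $M\Omega\le1/2$ and

$$\frac{1-\gamma^2}{\Omega^2}=a^2+3r^2,\qquad r^{3/2}=\sqrt M\,(1/\Omega-a).$$

At fixed $M$ and $\Omega$, we have $r\ge M$ for all $|a|\le M$. The derivative of $a^2+3r^2$ with respect to $a$ is $2a-4\sqrt{Mr}<0$. The largest $\gamma$ thus occurs at $a=M$, which gives the first inequality.

The second inequality is equivalent to

$$U<M^2+3M^{2/3}(1+w-M)^{4/3}.\tag{14}$$

We first prove

$$U\le q+3M^{2/3}w^{4/3},\qquad q=\begin{cases}1,&C\le0,\\ \eta_0^2,&C>0.\end{cases}\tag{15}$$

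For $q=1$, the right side is the value for the overspinning Kerr metric with the mass and angular momentum of the WH. That metric is also used for numerical comparisons in Ref. [10].

**Case $C\le0$.** We vary $M$ in the explicit functions (5). Equations (7) and (8) give, at fixed $\rho$,

$$\partial_MF=-2F/\eta,\qquad \partial_MG=2G/\eta.$$

By analyticity, these identities hold for all $\eta>0$. At the minimum in Eq. (10) we have $Fw^2-G=-(FG)'/F'=2\eta/F'$. For $w>1$ it follows that

$$\partial_MU=4/F',\qquad \partial_wU=2w(1-F).$$

Equation (6) gives $GF'=j(C)-j(\eta)$, and therefore

$$M\partial_MU+w\partial_wU-2(U-1)=\frac{2[j(\infty)-j(\eta)]}{F'}>0.$$

Thus $(U-1)/M^2$ increases with $M$ at fixed $w/M$.

As $M\to1$, we have $s\to\ln r$ with $r=1+\eta$, so $F\to1-2/r$ and $G\to-r^2$. Evaluating the bracket of Eq. (10) at $r=(w/M)^{2/3}>1$ bounds the limit of $(U-1)/M^2$ by $3(w/M)^{4/3}$. This proves Eq. (15) with $q=1$.

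**Case $C>0$.** Put $t=\cos\psi-C$ in Eq. (8). Then $\rho^2-\sin^2\psi\ge\eta^2+t^2$. The measure $(\psi/\pi)\,dt$ on $t\ge0$ has density at most 1 and total mass $M$, so

$$-\tfrac12\ln F\le\int_0^M\frac{dt}{\sqrt{\eta^2+t^2}}=\mathrm{arsinh}\frac M\eta.$$

With $r=2M/(1-F)$, this reads $Fr^2\ge\eta^2$. Since $0<F<1$,

$$1-G=1+\frac{\eta^2-C^2}{F}\le r^2+\eta_0^2.$$

As $\eta$ runs over $(0,\infty)$, $r$ takes all values above $M/v_e^2$. These include $(Mw^2)^{1/3}$, because $M<v_e^3$ and $w\ge1$. Using that point in Eq. (10) proves Eq. (15).

To deduce Eq. (14), note that $(1+w-M)^{4/3}-w^{4/3}$ increases with $w$. It suffices to check at $w=1$ that

$$q<M^2+3M^{2/3}\big[(2-M)^{4/3}-1\big].$$

If $C\le0$, then $1/\pi\le M<1$. The bracket exceeds $4(1-M)/3$, and $4M^{2/3}>1+M$, so the right side exceeds 1.

If $C>0$, then $v_e<1/\sqrt2$. By convexity, the bracket exceeds $1.5-1.68\,v_e^3>1.5(1-v_e^2)$. Also, $3M^{2/3}>2.68\,v_e^2$ by Eq. (7). The product exceeds $4v_e^2(1-v_e^2)=\eta_0^2$. This completes the proof of Eq. (13).

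Table I evaluates the two sides at the throat for the eight models of Ref. [5]. The gap ranges from about 0.14 to 1.5 keV. It is present for all six models whose spectra were fitted well by Kerr lines there.

| $v_e$ | $M\omega_0$ | REWH (keV) | Kerr maximum (keV) |
|---|---|---|---|
| 0.25 | 0.0067 | 6.20 | 6.05 |
| 0.37 | 0.0218 | 5.95 | 5.62 |
| 0.53 | 0.0651 | 5.43 | 4.75 |
| 0.65 | 0.122 | 4.86 | 3.86 |
| 0.75 | 0.192 | 4.23 | 2.95 |
| 0.84 | 0.276 | 3.47 | 2.00 |
| 0.92 | 0.372 | 2.51 | 1.05 |
| 0.96 | 0.431 | 1.79 | 0.54 |

TABLE I. Mean line energy $\gamma_0E_{K\alpha}$ of a spot at the throat, and the Kerr maximum $\sqrt{\Gamma(M\omega_0)}\,E_{K\alpha}$ at the same mass and period.

### B. The low energy tail

Let $g_{\min}$ be the lower end of the line profile. Our second result is that *for every viewing angle and emissivity, and including images of all orders,*

$$\boxed{\ g_-\equiv\frac{2\sqrt{1-v_e^2}}{2+b_*}\ \le\ g_{\min}\ \le\ \sqrt{1-v_e^2}\ }\tag{16}$$

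*where*

$$b_*=\min_{\eta>\max(0,-C)}B(\eta),\qquad B=\frac{1+\rho}{F}-1.$$

The upper bound follows from Sec. III C: rings arbitrarily close to the throat are seen with $g=\gamma(\eta)$. It is an equality for $i=0$, where all photons have $b=0$.

For the lower bound, photons with $b\ge0$ already have $g\ge\gamma_0$. By Eqs. (3) and (11), it remains to prove

$$\Omega|b|\le b_*/2\tag{17}$$

for every escaping photon with $b<0$.

The null condition confines such a photon to the region

$$H\equiv f/\rho-\omega\le1/|b|.$$

The function $H$ is the usual light ring potential [15]. In the equatorial plane, $H=F/(1+\rho-F)=1/B$.

**Shape of the potential.** Let $P=\eta F/F'$. Equation (8) gives

$$\frac1P=\frac2\pi\int_0^\chi\frac{\psi\sin\psi\,d\psi}{(\rho^2-\sin^2\psi)^{3/2}}.\tag{18}$$

Hence $P/\rho^3$ increases, and $P/[\rho(1+\rho)]$ increases from 0 to $\infty$. Since $B'$ has the sign of $P-\rho(1+\rho)$, $B$ has a single minimum. We call its position $\eta_*$ and put $\rho_*=\rho(\eta_*)$.

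For $\eta<0$, $H$ increases wherever it is positive. Each equatorial set $\{H>1/|b|\}$ is therefore empty or an interval containing $\eta_*$.

**Emission at $\eta<\eta_*$.** We show that photons with $|b|>b_*$ cannot escape, even by leaving the equatorial plane. Equations (2) imply

$$\nabla^2H=(\rho/f)|\nabla H|^2\ge0.$$

By the maximum principle, the component of $\{H>1/|b|\}$ containing $(\eta_*,\pi/2)$ reaches the axis or is unbounded. At large $|\eta|$ this set has bounded $\rho$, and $H$ increases towards the axis there. Thus the component reaches the axis in either case.

Take a path in it from $(\eta_*,\pi/2)$ to the axis, and keep the part after its last contact with the equator. Together with its mirror image, this part forms a forbidden barrier from the northern to the southern axis. The barrier crosses the equator once, in the interval $\{H>1/|b|\}$.

The emission point lies to the left of that interval, so the barrier separates it from the observer. Escaping photons therefore have $|b|\le b_*$. Since $\Omega\le1/2$, Eq. (17) follows.

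**Emission at $\eta\ge\eta_*$.** Put $t=\rho/\rho_*\ge1$. Since $F$ increases to 1, $B/\rho$ decreases, and so $|b|\le B\le tb_*$. We need $w\ge2t-1$. Equation (9) and $FG=1-\rho^2$ give

$$w^2=\frac{1-\rho^2+2P}{F^2}>1+P,$$

because $P>\rho^2$ here. It thus suffices to prove $P\ge4t(t-1)$.

If $\chi\ge\pi/4$, then $\rho_*>1/\sqrt2$, and

$$P\ge\rho_*(1+\rho_*)t^3>t^3\ge4t(t-1).$$

If $\chi<\pi/4$, use $\psi/\cos\psi\le\chi/C\le\pi\eta_0/2$ in Eq. (18). This gives $1/P\le\eta_0(1/\eta-1/\rho)$. Since $(\rho+\eta)(\rho+\eta_0)\ge4\eta\eta_0$ and $\rho/\eta_0\ge t$,

$$P\ge\frac{\eta\rho(\rho+\eta)}{\eta_0^3}\ge\frac{4\rho(\rho-\eta_0)}{\eta_0^2}\ge4t(t-1).$$

This completes the proof of Eq. (16).

The lower bound is approached by equatorial photons leaving the throat with $b\to-b_*$. An opaque disk blocks some rays, so its line may end at a higher energy.

### C. The peak

Critical values of the redshift are known to govern the edges and kinks of Kerr lines [16]. For circular geodesics, $d\gamma=-L\,d\Omega$, where $L$ is the specific angular momentum. The throat orbit has $\Omega=\omega_0$ and hence $L=0$, so its whole ring is critical for a face-on observer. No Kerr orbit has this property.

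Let $\Phi(\delta)$ be the photon flux with $|g-\gamma_0|\le\delta$. Our third result is that *for each REWH and each emissivity there are constants $c,\delta_0>0$ such that*

$$\boxed{\ \Phi(\delta)\ge c\sqrt\delta\qquad\text{whenever }0<\delta\le\delta_0\text{ and }i\le c\,\delta.\ }\tag{19}$$

For $i=0$, the mean flux density near $\gamma_0E_{K\alpha}$ therefore diverges at least as $\delta^{-1/2}$.

To prove this, take the face-on rays of Sec. III C from rings $\eta_e\to0^+$. By the uniform estimates there, a subsequence converges to a transversal ray from the throat, with impact parameter $p_0$. We have $p_0\ne0$, since the ray with $p=0$ stays on the axis.

By transversality, the emission radius $\eta$ is a smooth function of the image position and of $i$ near the circle $p=p_0$, $i=0$. For $i=0$, it vanishes on this circle and is positive on a nearby one. Its gradient is bounded. Along each radial segment between the two circles, the set $0<\eta<\epsilon$ thus has length at least $c_1(\epsilon-c_2i)$, for small $\epsilon$ and $i$.

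On this set, $\gamma=\gamma_0+O(\epsilon^2)$ because $\gamma$ is even, and $b=O(i)$. Hence $|g-\gamma_0|\le c_3(\epsilon^2+i)$. The observed intensity is bounded below there. Choosing $\epsilon^2=\delta/(2c_3)$ proves Eq. (19).

In contrast, *the direct image of a face-on Kerr disk with bounded emissivity has bounded flux density near every positive energy.* In Mino time $\lambda$, a polar ray obeys

$$(d\theta/d\lambda)^2=p^2-a^2\sin^2\theta,\qquad (dr/d\lambda)^2=(r^2+a^2)^2-p^2\Delta,$$

with $\Delta=r^2-2Mr+a^2$. It can reach the equator only if $p>|a|$.

Put $\sin\vartheta=p\sqrt\Delta/(r^2+a^2)$, so that a radial turning point has $\vartheta=\pi/2$. Tracing the ray inwards,

$$\frac{d\vartheta}{d\lambda}=\frac{p\,[r\Delta-M(r^2-a^2)]}{\sqrt\Delta\,(r^2+a^2)}<r\sin\vartheta<\sqrt{p^2-a^2\sin^2\vartheta}.$$

Both angles start at zero, so $\vartheta<\theta$ and the ray reaches the disk before turning. Its emission radius $r_e$ satisfies

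$$\int_{r_e}^\infty\frac{dr}{\sqrt{(r^2+a^2)^2/p^2-\Delta}}=\int_0^{\pi/2}\frac{d\theta}{\sqrt{1-(a/p)^2\sin^2\theta}}.$$

The $p$ derivative of the left side is positive, and that of the right side is not. Thus $dr_e/dp>0$. Kerr orbits also have $d\gamma/dr=-L\,d\Omega/dr>0$ [14]. It follows that $dg/dp>0$, and the flux density, which is a bounded factor times $p/(dg/dp)$, is locally bounded.

The peak is therefore present for every $v_e$ at sufficiently small inclination. Its strength depends on the emissivity, but its face-on position depends only on $v_e$.

### D. Constraints from MCG–6-30-15

Equation (8) shows that $F$ decreases with $\chi$ at fixed $\rho$. The range of $\rho$ in the definition of $b_*$ does not grow with $\chi$. Hence $b_*$ increases with $v_e$, and $g_-$ decreases.

For $v_e<1/\sqrt2$, Eq. (8) also gives $\ln F\ge-2M/\eta$. Evaluating $B$ at $\eta=\eta_0$, we obtain the elementary bound

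$$E_{\rm obs}\ge\frac{2\sqrt{1-v_e^2}}{1+(1+\sqrt2\,\eta_0)\,e^{2M/\eta_0}}\,E_{K\alpha}.\tag{20}$$

For $v_e=0.25$, $0.31$, $0.37$ and $0.47$, the right side exceeds $4.45$, $4.05$, $3.67$ and $3.05$ keV, respectively.

The iron line of MCG–6-30-15, at cosmological redshift 0.00775, has been reported to extend down to about 3 keV in two XMM-Newton observations [17]. Taking this value, a REWH in that source must have

$$v_e>0.47.$$

If only the emission down to 4 keV is attributed to the line, we still obtain $v_e>0.31$. Neither bound requires the mass, inclination or emissivity. Ionized iron has a higher rest energy and strengthens both.

The bounds assume that the tail is relativistically shifted line emission from the disk. Absorption models have been proposed as an alternative [18].

## V. SUMMARY AND CONCLUSIONS

Earlier work distinguished REWHs from Kerr BHs in simulated iron line data only for $v_e>0.9$ and one emissivity profile. Equation (13) separates the two families at every rotation rate, orbital radius and viewing angle. It requires the mass and the period and mean line energy of one spot.

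For time-averaged spectra, Eq. (16) brackets $v_e$ in terms of the end of the line. It excludes slowly rotating REWHs in sources with extended tails, a range left unconstrained in Ref. [5]. Equation (19) shows that the orbit with zero angular momentum at the throat produces a peak, whose face-on energy gives $v_e=\sqrt{1-(E_{\rm peak}/E_{K\alpha})^2}$.

These are statements about the line itself. We have not modeled the full reflection spectrum or a detector, and we do not claim that present instruments can perform the spot test. The result on the peak is limited to nearly face-on disks.

## APPENDIX: DERIVATION OF EQS. (4) AND (5)

We use the linear system of the Ernst equations [19] and integrate it along the boundary, following the method of Refs. [11,20]. As above, $2\omega_0=1$.

**Linear system.** In the basis $(\partial_t,\partial_\phi)$, put $y=f/\rho$ and

$$S=\frac1y\begin{pmatrix}-\omega&1\\y^2-\omega^2&\omega\end{pmatrix},\quad T=\begin{pmatrix}1&0\\1&-1\end{pmatrix},\quad \Lambda=\begin{pmatrix}-1&2\\0&1\end{pmatrix}.$$

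All three matrices square to 1. Equations (2) read $d(\rho\,S{*dS})=0$, where $*dS=S_z\,d\rho-S_\rho\,dz$. This is the integrability condition of

$$d\Psi=\frac{S\,[(z+k-W)\,dS+\rho\,{*dS}]}{2W}\,\Psi,\qquad W=\sqrt{(z+k)^2+\rho^2}.\tag{A1}$$

We work in the quadrant $z,\rho\ge0$ of the region $\eta\ge0$, with $\mathrm{Re}\,k>0$ and $\mathrm{Re}\,W>0$. The line $z=0$ is the throat for $\rho<\eta_0$ and the equator for $\rho>\eta_0$.

Let $\mu=z+k+W$. The flat solution is $\Psi_0=\mathrm{diag}(\mu^{1/2},\mu^{-1/2})$. The equation for $\Psi_0^{-1}\Psi$ has coefficients $O(\eta^{-2})$, so we can impose $\Psi_0^{-1}\Psi\to1$ at infinity. Integration along the axis gives

$$\Psi=\Psi_0\begin{pmatrix}1&0\\-\ell&1\end{pmatrix},\qquad \ell=2\int_z^\infty\omega\,dz.\tag{A2}$$

The solution is holomorphic in $k$. The singularities of Eq. (A1) at $W=0$ and at the rim of the throat are inverse square roots, hence integrable. The boundary values at imaginary $k$ used below therefore exist. At equatorial points with $\eta>0$, integration from infinity shows that $\Psi$ is continuous on all of $\mathrm{Re}\,k\ge0$.

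**Boundary relations.** On the equator, $S_z=0$. On the throat, conjugation by $T$ preserves $SS_\rho$ and reverses $SS_z$. For $k=i\kappa$ and $z=0$, $W$ is even in $k$ if $\rho>|\kappa|$, and odd if $\rho<|\kappa|$.

For $\kappa>\eta_0$, Eq. (A1) then shows that the following matrices are independent of $\rho$:

$$\begin{aligned}m_1&=\Psi(-k)^{-1}T\,\Psi(k),&&0\le\rho\le\eta_0,\\ m_2&=\Psi(-k)^{-1}\Psi(k),&&\eta_0\le\rho\le\kappa,\\ m_3&=\Psi(-k)^{-1}S\,\Psi(k),&&\rho\ge\kappa.\end{aligned}$$

For $\kappa\le\eta_0$, the last statement holds on the whole equator. Evaluation at the origin and at infinity gives

$$m_1=i\begin{pmatrix}1&0\\-2k&1\end{pmatrix},\qquad m_3=\begin{pmatrix}0&1\\1&0\end{pmatrix}.$$

The matrices $I_1=m_3^{-1}m_2=(\Psi^{-1}S\Psi)_{\rho=\kappa}$ and $I_2=m_2^{-1}m_1=(\Psi^{-1}T\Psi)_{\rho=\eta_0}$ square to 1, and

$$I_1I_2=\kappa+iK,\qquad K=\begin{pmatrix}-k&1\\1&k\end{pmatrix}.\tag{A3}$$

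Conjugation by $I_1$ turns $I_1I_2$ into its inverse $\kappa-iK$. Thus $I_1$ anticommutes with $K$.

**Proof of Eq. (4).** Fix an equatorial point and let $Q=\Psi K\Psi^{-1}$. Since $m_3K(-k)m_3=K(k)$, the relations above give

$$Q(-k)=SQ(k)S\quad(|\kappa|<\rho),\qquad Q(-k)=-Q(k)\quad(|\kappa|>\rho).$$

Write $Q=Q_\parallel S+Q_\perp$, where $Q_\perp$ anticommutes with $S$. On the whole imaginary axis, $Q_\parallel/W$ is even and $Q_\perp$ is odd. Both extend by parity to entire functions. The singularities of $Q_\parallel/W$ at $\pm i\rho$ are removable, since they are at most inverse square roots.

On a fixed path from the axis, the coefficient in Eq. (A1) is $O(1/k)$. Equation (A2) then gives $Q=k\Lambda+O(1)$. By Liouville's theorem,

$$Q=k\Lambda+q_0(W-k)S,\qquad q_0=\tfrac12\mathrm{tr}(\Lambda S)=-\frac{g_{tt}+g_{t\phi}}{\rho}.$$

At $k=0$, the identity $Q^2=1+k^2$ gives $q_0^2\rho^2=1$. Asymptotic flatness fixes the sign, so $g_{tt}+g_{t\phi}=-1$.

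Define $-F$ and $-G$ as the squared norms of $\partial_t$ and $\partial_t+\partial_\phi$. The WH symmetry exchanges these vectors. We obtain Eq. (4), $G(\eta)=F(-\eta)$, and $FG=1-\rho^2$. At the throat the identity reads $f+v_e^2=1$, which gives $F(0)=C$ and $\eta_0=\sin\chi$.

**Proof of Eq. (5).** Suppose first that $C\ne0$. Near $\eta=0$, write $F=De^\sigma$ and $G=De^{-\sigma}$, with $D^2=1-\rho^2$, $D(0)=C$ and $\sigma(0)=0$.

Replace $\Psi$ by $e^{-\sigma\Lambda/2}\Psi$, and conjugate $S$ and $Q$ accordingly. Then $S=\Lambda(1+DT)/\rho$, and $T$ anticommutes with $\Lambda$, $S$ and $Q$. Along the equator, Eq. (A1) becomes

$$\Psi'=\Big[\frac{k-W}{2W}SS'-\frac{\sigma'}{2W}Q\Big]\Psi,\qquad SS'\propto T.$$

Differentiation verifies that $\Psi I_2\Psi^{-1}=e^{i\Theta Q}T$, where $i\Theta'=-\sigma'/W$ and $\Theta(0)=0$.

Put $Y^2=\kappa^2-\eta_0^2$, with $Y>0$ small. At $\eta=Y$ we have $Q^2=D^2$, $SQ=-QS$, and $ST=iQ/D$. Equation (A3) becomes

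$$e^{i\Theta Q}=S(\kappa+iQ)T=D+i\kappa Q/D.$$

Thus $\cos(\Theta D)=D$ and $\sin(\Theta D)=\kappa$. Writing $(D,\kappa)=(\cos\psi,\sin\psi)$ with $\psi$ near $\chi$, we get the Abel equation

$$\int_0^Y\frac{\sigma'(\eta)\,d\eta}{\sqrt{Y^2-\eta^2}}=\frac{\psi+2\pi n}{\cos\psi}$$

for an integer $n$.

Replacing $\sigma$ on the left by $\mathrm{artanh}(\eta/C)$ gives $\pi/(2\cos\psi)$. Replacing it by the function $s$ of Eq. (5) gives

$$\int_\kappa^\infty\frac{dt}{t^2+1-\kappa^2}=\frac{\pi/2-\psi}{\cos\psi}.\tag{A4}$$

Uniqueness for Abel's equation yields $\sigma=(1+4n)\,\mathrm{artanh}(\eta/C)-s$, or

$$F=(C+\eta)^{1+2n}(C-\eta)^{-2n}e^{-s}.$$

Smooth solutions of the elliptic system (2) are analytic, so this identity extends to all real $\eta$. Since $F$ has no pole, $n=0$.

If $C=0$, then $F=\varepsilon\eta e^{-\tilde s}$ near the throat, with $\varepsilon=\pm1$ and $\tilde s(0)=0$. The same calculation applies with $D=i\eta$, $\sigma=-i\varepsilon\pi/2-\tilde s$ and $\Theta(0)=\sigma(0)/Y$. The two trigonometric conditions force $\varepsilon=1$ and give the Abel integral of $\tilde s'$ the value $\mathrm{arsinh}(Y)/Y$. This equals the left side of Eq. (A4), so $\tilde s=s$.
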